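\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear representations of the group $G_n(\Bbbk)$]{On the linear representations of the group generated by the automorphisms of $\mathbb{P}^n_\Bbbk$ and the standard involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bbbk$ be an algebraically closed field, let $n\geq 2$, and let $G_n(\Bbbk)$ be the group generated by the automorphisms of $\mathbb{P}^n_\Bbbk$ and the standard involution. A theorem of D\'eserti says that every finite-dimensional linear representation of $G_n(\Bbbk)$, over any field, is trivial. We give a short, self-contained proof which is the same in all characteristics. The only fact it uses about the representation is that a family of matrices has a finite subfamily with the same linear span.
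\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field, and let $n\geq 2$. Inside the Cremona group $\mathrm{Bir}(\mathbb{P}^n_\Bbbk)$, the standard involution
\[
\sigma_n\colon(z_0:z_1:\ldots:z_n)\dashrightarrow\Big(\frac{1}{z_0}:\frac{1}{z_1}:\ldots:\frac{1}{z_n}\Big)
\]
and the group $\mathrm{Aut}(\mathbb{P}^n_\Bbbk)=\mathrm{PGL}(n+1;\Bbbk)$ generate a subgroup
\[
G_n(\Bbbk)=\langle\sigma_n,\,\mathrm{Aut}(\mathbb{P}^n_\Bbbk)\rangle.
\]
It is the whole Cremona group if and only if $n=2$; we refer to \cite{BlancHeden, Deserti} for its history.

Cerveau and D\'eserti deduced from a lemma of Birkhoff (\cite{Birkhoff}) that $\mathrm{Bir}(\mathbb{P}^2_\mathbb{C})$ is not linear in characteristic zero (\cite[Proposition 5.1]{CerveauDeserti}). Refining their argument, Cornulier showed that all finite-dimensional representations of $\mathrm{Bir}(\mathbb{P}^2_\Bbbk)$ are trivial (\cite[Proposition 2.5]{Cornulier}). D\'eserti then carried Cornulier's proof over to every dimension:

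\begin{theoalph}[\cite{Deserti}]\label{thm:main}
{\sl Let $\Bbbk$ be an algebraically closed field, and let $n\geq 2$. For any field $K$ and any integer $d\geq 1$, every group homomorphism $\rho\colon G_n(\Bbbk)\to\mathrm{GL}(d;K)$ is trivial.}
\end{theoalph}

The purpose of this note is to give a simpler proof. From \cite{CerveauDeserti, Cornulier, Deserti} we keep the idea of looking in $\ker\rho$ for the commutator of a monomial map and a diagonal one. The rest changes as follows.

\begin{itemize}
\item Birkhoff's lemma is replaced by the choice of a finite spanning set in a vector space of matrices. There are no eigenvalues to study, and no auxiliary prime to choose according to $d$ and to the characteristics of $\Bbbk$ and $K$.

\item The proof in \cite{Deserti} needs two separate computations: the factorization of a monomial map by means of three explicit matrices of size $n+1$, and a conjugacy between $\sigma_n$ and $-\mathrm{id}$, which requires $\mathrm{char}\,\Bbbk\neq 2$. Here one identity in a single variable, valid in every characteristic, serves both purposes.

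\item The simplicity of $\mathrm{PGL}(n+1;\Bbbk)$ is not used; Gaussian elimination is enough.
\end{itemize}

Both of our tools have earlier sources. The identity is in Blanc and Hed\'en (\cite[Example 4.1]{BlancHeden}), who attribute it to Gizatullin for $n=3$. The spanning argument is the classical reason why linear groups satisfy the descending chain condition on centralizers. Duncan, Heath and Urech applied this condition to the group $\Bbbk[x]\rtimes\Bbbk$ to show that the plane Cremona group over an infinite field of positive characteristic has no \emph{faithful} representation (\cite[\S 4]{DuncanHeathUrech}). We apply it to roots of unity and to the powers of one monomial map. This works in all characteristics, and it produces an element of the kernel which normally generates $G_n(\Bbbk)$.

\subsubsection*{Organisation of the article}
In \S\ref{sec:generators} we check the identity, and deduce that a dilation of one coordinate normally generates $G_n(\Bbbk)$. The proof of Theorem~\ref{thm:main} is completed in \S\ref{sec:nonlin}. In \S\ref{sec:algebraic}, which that proof does not need, we apply the same lemmas to the two other theorems of \cite{Deserti}.

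\section{About the generators of $G_n(\Bbbk)$}\label{sec:generators}

\subsection{Some notation}

We write maps in the affine chart $z_n=1$, in which $\sigma_n$ inverts each of $z_0$, $z_1$, $\ldots$, $z_{n-1}$. Set $x=z_0$ and $y=z_1$. A pair $\big(f(x,y),g(x,y)\big)$ stands for the map
\[
(x,y,z_2,\ldots,z_{n-1})\dashrightarrow\big(f(x,y),g(x,y),z_2,\ldots,z_{n-1}\big).
\]
Maps are composed from right to left, and $[f,g]=fgf^{-1}g^{-1}$.

\subsection{An identity of Gizatullin, Blanc and Hed\'en}

Consider the involutions
\[
\mathfrak{a}=(1-x,\,y)\in\mathrm{Aut}(\mathbb{P}^n_\Bbbk),\qquad\qquad\eta=\Big(\frac{1}{x},\,y\Big).
\]

\begin{lem}[\cite{BlancHeden}]\label{lem:eta}
{\sl One has $\eta=\mathfrak{a}\,\sigma_n\,\mathfrak{a}\,\sigma_n\,\mathfrak{a}$; in particular $\eta\in G_n(\Bbbk)$.}
\end{lem}

\begin{proof}
The five factors act on the first coordinate by
\[
x\ \mapsto\ 1-x\ \mapsto\ \frac{1}{1-x}\ \mapsto\ \frac{x}{x-1}\ \mapsto\ \frac{x-1}{x}\ \mapsto\ \frac{1}{x},
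\]
and every other coordinate is inverted twice.
\end{proof}

\subsection{A normal generator}

\begin{lem}\label{lem:normal}
{\sl If a normal subgroup $\mathrm{N}$ of $G_n(\Bbbk)$ contains $(\lambda x,y)$ for some $\lambda\in\Bbbk\smallsetminus\{0,1\}$, then $\mathrm{N}=G_n(\Bbbk)$.}
\end{lem}

\begin{proof}
For every $c\in\Bbbk$ the group $\mathrm{N}$ contains
\[
\big[(\lambda x,y),\,(x+c,y)\big]=\big(x+(\lambda-1)c,\,y\big).
\]
So it contains all the elementary transformations $z_0\mapsto z_0+tz_n$, $t\in\Bbbk$. Conjugating by permutations of the homogeneous coordinates, we get all the $z_i\mapsto z_i+tz_j$ with $i\neq j$. By Gaussian elimination the corresponding matrices generate $\mathrm{SL}(n+1;\Bbbk)$, which maps onto $\mathrm{PGL}(n+1;\Bbbk)$ because $\Bbbk$ is algebraically closed. Hence $\mathrm{Aut}(\mathbb{P}^n_\Bbbk)\subset\mathrm{N}$.

Lemma~\ref{lem:eta} now gives $\eta=\mathfrak{a}\,(\sigma_n\mathfrak{a}\sigma_n^{-1})\,\mathfrak{a}\in\mathrm{N}$. The $n$ maps that invert a single affine coordinate are conjugate to $\eta$ by permutations, and their product is $\sigma_n$. Thus $\sigma_n\in\mathrm{N}$.
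\end{proof}

\section{Non-linearity of $G_n(\Bbbk)$}\label{sec:nonlin}

We need one monomial map of infinite order. (For $\mathrm{char}\,\Bbbk\neq 2$, all the monomial maps of $G_n(\Bbbk)$ are described in \cite[Theorem 1]{BlancHeden}; we do not use that result.)

\begin{lem}\label{lem:mu}
{\sl The group $G_n(\Bbbk)$ contains $\mu=(xy^2,y)$.}
\end{lem}

\begin{proof}
In homogeneous coordinates $\eta=(z_n^2/z_0:z_1:\ldots:z_n)$. Its conjugate by the transposition of $z_1$ and $z_n$ is $\eta'=(z_1^2/z_0:z_1:\ldots:z_n)=(y^2/x,y)$, and $\mu=\eta'\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be the group of roots of unity of $\Bbbk$; it is infinite since $\Bbbk$ is algebraically closed. For $\zeta\in U$ set $\mathfrak{d}_\zeta=(x,\zeta y)$. For any $m\geq 1$ one has $\mu^m\mathfrak{d}_\zeta=(\zeta^{2m}xy^{2m},\zeta y)$ and $\mathfrak{d}_\zeta\mu^m=(xy^{2m},\zeta y)$, so
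\begin{equation}\label{eq:comm}
[\mu^m,\mathfrak{d}_\zeta]=(\zeta^{2m}x,\,y).
\end{equation}

The $K$-vector space of $d\times d$ matrices has finite dimension. Hence there are $\zeta_1$, $\ldots$, $\zeta_r$ in $U$ such that every $\rho(\mathfrak{d}_\zeta)$, $\zeta\in U$, is a linear combination of $\rho(\mathfrak{d}_{\zeta_1})$, $\ldots$, $\rho(\mathfrak{d}_{\zeta_r})$. Take $m\geq 1$ such that $\zeta_1^m=\ldots=\zeta_r^m=1$. By \eqref{eq:comm} the matrix $\rho(\mu^m)$ commutes with each $\rho(\mathfrak{d}_{\zeta_i})$, and therefore with $\rho(\mathfrak{d}_\zeta)$ for \emph{all} $\zeta\in U$. By \eqref{eq:comm} again,
\[
(\zeta^{2m}x,\,y)\in\ker\rho\qquad\forall\,\zeta\in U.
\]
As $U$ is infinite, some $\zeta\in U$ satisfies $\zeta^{2m}\neq 1$. Lemma~\ref{lem:normal} then gives $\ker\rho=G_n(\Bbbk)$.
\end{proof}

\begin{rem}
The same proof shows that every homomorphism from $G_n(\Bbbk)$ to a group with the descending chain condition on centralizers is trivial. Indeed, every subset of such a group has a finite subset with the same centralizer.
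\end{rem}

\section{Two further algebraic properties}\label{sec:algebraic}

\subsection{The derived subgroup of $G_n(\Bbbk)$}

\begin{cor}[\cite{Deserti}]
{\sl The group $G_n(\Bbbk)$ equals its derived subgroup.}
\end{cor}

\begin{proof}
The derived subgroup is normal, and contains $[\mu,\mathfrak{d}_\zeta]=(\zeta^2x,y)$ for all $\zeta\in U$. Choose $\zeta\neq\pm1$, and apply Lemma~\ref{lem:normal}.
\end{proof}

\subsection{Automorphisms of $\mathrm{Bir}(\mathbb{P}^n_\mathbb{C})$ restricted to $G_n(\mathbb{C})$}

Given a field morphism $\kappa\colon\mathbb{C}\to\mathbb{C}$, let ${}^{\kappa}\!f$ be the map obtained by applying $\kappa$ to the coefficients of $f$. Let $\mathfrak{g}^\vee$ be the inverse transpose of $\mathfrak{g}\in\mathrm{PGL}(n+1;\mathbb{C})$. Unlike what precedes, this subsection relies on a deep result, as does its counterpart in \cite{Deserti}:

\begin{thm}[\cite{Cantat}]\label{thm:cantat}
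{\sl For every injective homomorphism $\varphi\colon\mathrm{Aut}(\mathbb{P}^n_\mathbb{C})\to\mathrm{Bir}(\mathbb{P}^n_\mathbb{C})$ there is a field morphism $\kappa\colon\mathbb{C}\to\mathbb{C}$ such that $\varphi$ is conjugate, by a birational map, to $\mathfrak{g}\mapsto{}^{\kappa}\mathfrak{g}$ or to $\mathfrak{g}\mapsto({}^{\kappa}\mathfrak{g})^\vee$.}
\end{thm}

We follow D\'eserti's strategy, which is to compute the image of $\eta$. Since $\eta$ and $\mathrm{Aut}(\mathbb{P}^n_\mathbb{C})$ generate $G_n(\mathbb{C})$, one can conclude with a relation in one variable, without returning to $\sigma_n$.

\begin{cor}[\cite{Deserti}]
{\sl After composition with an inner automorphism and with the action of an automorphism of $\mathbb{C}$, any automorphism $\varphi$ of $\mathrm{Bir}(\mathbb{P}^n_\mathbb{C})$ fixes $G_n(\mathbb{C})$ pointwise.}
\end{cor}

\begin{proof}
The group $\mathrm{T}$ of diagonal automorphisms is its own centralizer in $\mathrm{Bir}(\mathbb{P}^n_\mathbb{C})$: if $(f_0,\ldots,f_{n-1})$ commutes with $\mathrm{T}$, each $f_i/z_i$ is $\mathrm{T}$-invariant, hence constant. Conjugate $\varphi$ as in Theorem~\ref{thm:cantat}. Then $\varphi(\mathrm{T})$ lies in $\mathrm{T}$ and is its own centralizer, so $\varphi(\mathrm{T})=\mathrm{T}$ and $\kappa$ is onto. Composing with $\kappa^{-1}$, we may assume that $\varphi$ acts on $\mathrm{Aut}(\mathbb{P}^n_\mathbb{C})$ by $\mathfrak{g}\mapsto\mathfrak{g}$ or by $\mathfrak{g}\mapsto\mathfrak{g}^\vee$.

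On $\mathrm{T}$ this action is the identity or the inversion, and both commute with conjugation by $\eta$. So $\eta^{-1}\varphi(\eta)$ centralizes $\mathrm{T}$, that is,
\[
\varphi(\eta)=\Big(\frac{c_0}{z_0},\,c_1z_1,\,\ldots,\,c_{n-1}z_{n-1}\Big),\qquad c_i\in\mathbb{C}^*.
\]
As $\eta$ commutes with $\mathfrak{t}=(z_0,z_1+1,\ldots,z_{n-1}+1)$, the map $\varphi(\eta)$ commutes with $\varphi(\mathfrak{t})$. The map $\mathfrak{t}^\vee$ divides every affine coordinate by $1-z_1-\ldots-z_{n-1}$. If $\varphi(\mathfrak{t})=\mathfrak{t}^\vee$, comparing first components gives
\[
(1-z_1-\ldots-z_{n-1})(1-c_1z_1-\ldots-c_{n-1}z_{n-1})=1,
\]
which is absurd. So $\varphi$ fixes $\mathrm{Aut}(\mathbb{P}^n_\mathbb{C})$ pointwise, and commutation with $\mathfrak{t}$ forces $c_1=\ldots=c_{n-1}=1$. Finally, apply $\varphi$ to the relation $\mathfrak{a}\eta\mathfrak{a}=\eta\mathfrak{a}\eta$, whose two sides equal $\big(\frac{x}{x-1},y\big)$. This yields
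\[
1-\frac{c_0}{1-x}=\frac{c_0x}{x-c_0},
\]
and setting $x=0$ gives $c_0=1$. Hence $\varphi(\eta)=\eta$.
\end{proof}

\end{document}
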